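\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{problem*}{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\Y}{\mathscr Y}
\newcommand{\Sh}{\mathscr S}
\newcommand{\U}{\mathscr U}
\newcommand{\W}{\mathscr W}
\newcommand{\rs}{{\restriction}}
\DeclareMathOperator{\FU}{FU}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Ends}{Ends}

\begin{document}

\title[Extremally Disconnected Groups without $Q$-Points]{Countable Extremally Disconnected Groups\\ without $Q$-Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

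\begin{abstract}
Reznichenko and Sipacheva proved that a countable nondiscrete extremally disconnected group yields a rapid ultrafilter, and they asked whether it yields a $Q$-point. We show that it does not, even if the group is maximal: it is consistent with ZFC that there is a union ultrafilter and there are no $Q$-points. We also construct, under CH, a countable nondiscrete extremally disconnected group whose filter of neighborhoods of the identity is not rapid, which answers another of their questions.
\end{abstract}

\maketitle

\section*{Introduction and preliminaries}

Arhangel'skii asked in 1967 whether ZFC proves the existence of a nondiscrete extremally disconnected topological group~\cite{Arh}. Reznichenko and Sipacheva settled the countable case by extracting a rapid ultrafilter from any countable such group~\cite{RS}. They then asked whether more can be extracted.

\begin{problem*}[Reznichenko and Sipacheva, 2016]
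Suppose that there is a countable nondiscrete extremally disconnected group. Must there be a $Q$-point?
\end{problem*}

We answer this in the negative. Our main result is that \emph{it is consistent with ZFC that there is a union ultrafilter and there are no $Q$-points} (Theorem~\ref{main}). A union ultrafilter defines a maximal group topology, so \emph{a countable maximal, and hence extremally disconnected, group can exist in the absence of $Q$-points} (Corollary~\ref{answer}). No large cardinals are used. Our second, much simpler, result is that \emph{under CH the neighborhood filter of the identity in a countable nondiscrete extremally disconnected group need not be rapid} (Theorem~\ref{nonrapid}). Thus the theorem of Reznichenko and Sipacheva is sharp in two respects: ``rapid ultrafilter'' cannot be replaced by ``$Q$-point,'' and the rapid filter cannot always be taken to be the neighborhood filter.

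The classical examples of extremally disconnected groups, due to Sirota~\cite{Sirota}, Louveau~\cite{Louveau}, and Malykhin~\cite{Malykhin}, all live in models with selective ultrafilters. The images of a union ultrafilter under $\min$ and $\max$ are $P$-points~\cite{BH}, and they are selective if the ultrafilter is stable and ordered~\cite{Blass}. Unordered union ultrafilters exist under CH~\cite{BH}, and selective ultrafilters can exist without stable ordered-union ones~\cite{RaSt}. Miller's model without $Q$-points~\cite{Miller} has no rapid ultrafilters either, so it contains no group of the required kind. For recent work on models with few $Q$-points, see~\cite{HO}.

There are two difficulties. First, the minima and maxima of the sets on which a union ultrafilter concentrates must not give rise to $Q$-points. To prevent this, we construct along with the ultrafilter a family of ultrafilters on tuples of sets whose endpoints are close to each other on arbitrarily coarse scales. Second, all other potential $Q$-points must be destroyed, including those located between the endpoints. For this we add generic sets that can have a long gap between the endpoints, and we preserve this possibility throughout the construction.

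The forcing is itself added generically, by countable approximations equipped with countable models. We borrow this device from Goldstern, Kellner, Shelah, and Wohofsky~\cite{GKSW}. The requirement that extensions preserve projections is familiar from matrix iterations~\cite{BS}, and destroying rapid ultrafilters by making thin sets miss one of their members is Miller's idea~\cite{Miller}.

Section~1 contains the Ramsey theory. In Section~2 we lift families of ultrafilters through a chain of generic extensions. Section~3 introduces the approximations, and Section~4 contains the main step, their amalgamation. The two theorems are proved in Sections~5 and~6. Section~7 lists consequences and questions.

All topological groups are Hausdorff. For a partition $I$ of $\omega$ into consecutive finite intervals $I_k$, let $\iota_I$ be the map equal to $k$ on $I_k$. A free ultrafilter $\W$ on $\omega$ is a \emph{$Q$-point} if every $\iota_I$ is injective on some member of $\W$; then $\iota_I(\W)$ is isomorphic to $\W$ and is again a $Q$-point. A filter is \emph{rapid} if the increasing enumerations of its members form a dominating family. Selective ultrafilters are $Q$-points, and $Q$-points are rapid.

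Let $B$ be the group of finite subsets of $\omega$ under symmetric difference, written $+$. For a family $F$ of pairwise disjoint nonempty finite sets, $\FU(F)$ is the set of unions of its nonempty finite subfamilies. A \emph{union ultrafilter} is a free ultrafilter on $B$ with a base consisting of sets $\FU(F)$.

For nonzero $w\in B^n$, the numbers $\min w$ and $\max w$ refer to the union of the components of $w$. Let $T_n$ be the set of tuples in $B^n$ with nonempty pairwise disjoint components. For $k\le n$, we regard $B^k$ as a subgroup of $B^n$ by appending empty components, and we regard filters on $B^k$ as filters on $B^n$. A proper filter on $B^n$ is \emph{deep} if it contains $\{w\ne0:\min w>m\}$ for every $m$. ``For $\F$-most $w$'' means ``for all $w$ in some member of $\F$.'' The sum of filters is defined by
\[
E\in\F+\G\iff \text{for $\F$-most $w$, for $\G$-most $v$, }\ w+v\in E.
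\]
It is associative and monotone and commutes with images under homomorphisms. It makes the space of ultrafilters on $B^n$ a compact right topological semigroup. In such a semigroup, the intersection of a right ideal and a left ideal contains an idempotent~\cite[Chapter~2]{HS}.

A family of finite sets is \emph{precompact} if its closure in $2^\omega$ consists of finite sets. Examples are a sequence of finite sets converging to a finite set, and the family of all subsets of members of a precompact family. We also need the following fact.
\begin{itemize}
\item[(P)] Let $\{c_w:w\in D\}$ be precompact, where $D\subset B^n\setminus\{0\}$. For each $w$, let $K_w$ be a precompact family whose members agree with $c_w$ below $\max w$. Then $\bigcup_wK_w$ is precompact.
\end{itemize}
Indeed, a convergent sequence from the union either has infinitely many terms in one $K_w$ or has the same limit as a sequence of sets $c_w$.

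\section{Coherent families of ultrafilters}

Let $\Lambda$ be a countable linearly ordered set of \emph{labels} with largest element $\infty$. A \emph{shape} of width $|t|=n\ge1$ is a sequence $t=(t_1,\dots,t_{n-1})$ of labels. Informally, $t_i$ is the scale of the distance between the endpoints of the $i$th and $(i+1)$th components of a tuple. A \emph{substitution} is a sequence $e=(e_1,\dots,e_k)$, $k\geq 1$, of disjoint nonempty subsets of $\{1,\dots,n\}$ with increasing minima. It acts on tuples and shapes by
\[
e(w)_j=\sum_{i\in e_j}w_i,\qquad e(t)_j=\max\{t_i:\min e_j\le i<\min e_{j+1}\}.
\]
Shapes and substitutions form a category. A family $(u_t)$ indexed by shapes is \emph{invariant} if $e(u_t)=u_{e(t)}$ for all $e$ and $t$.

The \emph{segments} of $t$ are $t$ itself and the shapes $(t_1,\dots,t_{i-1})$ with $t_i=\infty$. We list them as $t^1,\dots,t^l=t$ in order of increasing width.

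\begin{lemma}\label{segments}
Let $s=e(t)$ have $l'$ segments. The restriction of $e$ to $B^{|t^j|}$ is either zero, in which case we put $\phi(j)=0$, or a substitution taking $t^j$ to a segment $s^{\phi(j)}$. The function $\phi$ is nondecreasing and takes all the values $1,\dots,l'$.
\end{lemma}

\begin{proof}
The sets $e_i$ meeting $\{1,\dots,|t^j|\}$ form an initial part of $e$, and $s_i=\infty$ exactly when $\infty$ occurs in $t$ between $\min e_i$ and $\min e_{i+1}$.
\end{proof}

We use the Graham--Rothschild theorem~\cite{GR} in the following form: \emph{for all $k\le n$ and $c$, there is an $m$ such that, for every $c$-coloring of the $k$-element disjoint families of nonempty subsets of $m$, there is an $n$-element such family $F$ for which all $k$-element disjoint subfamilies of $\FU(F)$ have the same color.} The next proposition converts it into a fixed point theorem, in the spirit of~\cite{KPT}.

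\begin{proposition}\label{fixed}
For every functor $t\mapsto K_t$ from shapes to nonempty compact Hausdorff spaces, there is an invariant family in $\prod_tK_t$.
\end{proposition}

\begin{proof}
By compactness we may assume that $\Lambda$ is finite. For $d\in\Lambda^\omega$, let $W_t(d)$ consist of all $w\in T_{|t|}$ whose components have increasing minima and satisfy
\[
t_j=\max\{d_i:\min w_j\le i<\min w_{j+1}\}\quad\text{for all }j.
\]
It suffices to find $d$ and an invariant family of ultrafilters $u_t\ni W_t(d)$. Indeed, by compactness choose points $z_m\in K_{d\rs m}$ compatible with the substitutions that forget the last component. Number the components for $d\rs m$ by $0,\dots,m$. Then $w\in W_t(d)$ is a substitution taking $d\rs m$ to $t$ for all $m\ge\max w$. The point $z(w)=w(z_m)$ does not depend on $m$, and $z(e(w))=e(z(w))$. Hence the points $\lim_{w\to u_t}z(w)$ form an invariant family.

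We argue by induction on $|\Lambda|$. Let $|\Lambda|=1$. Given $n$ and finitely many finite colorings of $\bigcup_kT_k$, repeated use of the Graham--Rothschild theorem gives $w\in T_n$ with increasing minima such that the colors of $e(w)$ depend only on the length of $e$. Take an ultrafilter containing the tails of the directed set of these data. The limits of the tuples $(w_1,\dots,w_k)$ along it are the required ultrafilters.

Now let $\Lambda'=\Lambda\setminus\{\infty\}\ne\varnothing$, and let $d$ contain every finite word over $\Lambda$ infinitely often. For a $\Lambda'$-shape $t$, the deep ultrafilters containing $W_t(d)$ form a nonempty closed semigroup. By the induction hypothesis, the invariant families of such ultrafilters form a nonempty compact right topological semigroup. Let $(x_t)$ be an idempotent in it. For a $\Lambda$-shape $t$, let $\bar t$ be obtained by replacing $\infty$ with $\max\Lambda'$, and put
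\[
u_t=x_{\overline{t^1}}+\dots+x_{\overline{t^l}}.
\]
The bar commutes with substitutions and the summands are idempotent, so this family is invariant by Lemma~\ref{segments}. If tuples $v^j\in W_{\overline{t^j}}(d)$ follow one another and are separated by occurrences of $\infty$ in $d$, then $v^1+\dots+v^l\in W_t(d)$. Thus $W_t(d)\in u_t$.
\end{proof}

\begin{definition}
An invariant family of deep ultrafilters $\tau_t\ni T_{|t|}$ is \emph{coherent} if
\begin{equation}\label{absorb}
\tau_s+\tau_t=\tau_t+\tau_s=\tau_t\quad\text{whenever $s$ is a segment of $t$}.
\end{equation}
\end{definition}

In particular, all $\tau_t$ are idempotent. For one label, chains of idempotents of this kind were studied by Carlson, Hindman, and Strauss~\cite{CHS}.

\begin{proposition}\label{coherent}
Let $K_t$ be nonempty closed sets of deep ultrafilters containing $T_{|t|}$. Suppose that $e(K_t)\subset K_{e(t)}$ for all $e$, and that $K_s+K_t$ and $K_t+K_s$ are contained in $K_t$ for all segments $s$ of $t$. Then $\prod_tK_t$ contains a coherent family.
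\end{proposition}

\begin{proof}
The invariant families in $\prod_tK_t$ form a nonempty compact right topological semigroup $S_0$. Suppose that $\tau_t$ has been chosen for all shapes with at most $k$ segments so that \eqref{absorb} holds for them and the closed semigroup $S_k$ of members of $S_0$ with these values is nonempty. Take an idempotent $x\in S_k$ and put
\[
x'_t=x_{t^1}+\dots+x_{t^l},\qquad x''_t=x_{t^l}+\dots+x_{t^1}.
\]
By Lemma~\ref{segments} and \eqref{absorb}, both families belong to $S_k$. Choose an idempotent $y\in(x'+S_k)\cap(S_k+x'')$. If $t$ has $k+1$ segments and $s$ is a proper one, then $\tau_s+x'_t=x'_t$ and $x''_t+\tau_s=x''_t$, so $\tau_s+y_t=y_t+\tau_s=y_t$. We can therefore continue with $\tau_t=y_t$.
\end{proof}

\begin{lemma}\label{stable}
Let $u$ and $v$ be ultrafilters on $B^n$ with $u+v=u$ and $v+v=v$. Suppose that $\varphi\colon B^n\to B$ has precompact range and $\varphi(w)=\lim_{z\to v}\varphi(w+z)$ in $2^\omega$ for all $w$. Then, for $u$-most $w$, we have $\varphi(w+z)=\varphi(w)$ for $v$-most $z$.
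\end{lemma}

\begin{proof}
Suppose that the set $E$ of exceptional $w$ belongs to $u$. Then so does $E^*=\{w\in E:E-w\in v\}$, and $E^*-w\in v$ for all $w\in E^*$. Choose $w\in E^*$ so that $\varphi(w)$ has least Cantor--Bendixson rank in the countable compact space $\overline{\varphi(B^n)}$. For $v$-most $z$, we have $w+z\in E^*$, and $\varphi(w+z)$ lies in a prescribed punctured neighborhood of $\varphi(w)$. Some such neighborhood consists of points of smaller rank, a contradiction.
\end{proof}

\section{Towers of filters}

A \emph{simple name} over a Boolean algebra $A$ is a set $\dot E\subset V_\omega\times A$. Its value under a filter $G$ is $\{x:(x,a)\in\dot E\text{ for some }a\in G\}$. It is also a name over every larger algebra.

\begin{definition}
A \emph{frame} consists of the following objects:
\begin{enumerate}
\item[(i)] a countable Boolean algebra $A$ and an increasing chain $(A_\xi)_{\xi<\omega_2}$ of subalgebras with union $A$, such that $A_0=\{0,1\}$ and each $a\in A$ has a least upper bound $\pi_\xi(a)$ in each $A_\xi$;
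\item[(ii)] a countable set $\Gamma\subset\omega_2$ and, for each $\gamma\in\Gamma$, a simple $A_{\gamma+1}$-name $\dot C_\gamma$ for an infinite subset of $\omega$.
\end{enumerate}
The frame has \emph{height at most $\gamma$} if $A=A_\gamma$ and $\Gamma\subset\gamma$.
\end{definition}

The chain has only countably many distinct terms, and it need not be continuous. A countable poset with a chain of regular subposets generates a structure as in (i): take a countable subalgebra of its completion which contains the poset and is closed under the corresponding projections.

For a generic $G\subset A$, write $G_\xi=G\cap A_\xi$ and $R_\xi=\{a\in A:\pi_\xi(a)\in G_\xi\}$. Thus $R_\xi$ is the quotient forcing in $V[G_\xi]$.

Let $\xi<\eta$ and $a\in R_\xi\cap A_\eta$, and let $\dot E$ be an $A_\eta$-name for a subset of $B^n$. A \emph{realization of $\dot E$ below $a$} is a family $(a_w)_{w\in D}\in V[G_\xi]$, with $D\subset B^n\setminus\{0\}$, such that
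\[
a_w\in R_\xi\cap A_\eta,\qquad a_w\le a,\qquad a_w\Vdash w\in\dot E.
\]
We call the pair $(\xi,\eta)$ \emph{special} if $\xi\in\Gamma$ and $\eta=\xi+1$. For such a pair, a realization is \emph{calm} if each $a_w$ decides $\dot C_\xi\cap\max w$ and the decided values form a precompact family.

\begin{definition}
A \emph{tower} is a sequence of $A_\xi$-names $\F_\xi$, $\xi<\omega_2$, for deep filters on $B^n$ with the following property. If $\xi<\eta$ and $a\in A_\eta$ forces $\dot E\in\F_\eta$, then $\pi_\xi(a)$ forces that $\dot E$ has a realization below $a$ with domain in $\F_\xi$, and a calm one if $(\xi,\eta)$ is special.
\end{definition}

We use several remarks without further reference. It suffices to check this property for a dense set of $a$ and for names of members of a base of $\F_\eta$. Properness of $\F_\eta$ follows from that of $\F_0$. Apart from calmness, the property for $(\xi,\zeta)$ and $(\zeta,\eta)$ implies it for $(\xi,\eta)$: realize, below $\pi_\zeta(a)$, the set of those $w$ which some extension of $a$ in $R_\zeta$ forces into $\dot E$. Finally, for ultrafilters the property without calmness just says that $\F_\xi\subset\F_\eta$ is forced.

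\begin{lemma}\label{sum}
The levelwise sum of two towers is a tower.
\end{lemma}

\begin{proof}
Let $a\in R_\xi$ force $\dot E\in\F_\eta+\G_\eta$. Realize $\{w:\dot E-w\in\G_\eta\}$ below $a$ by $(a_w)_{w\in D}$ with $D\in\F_\xi$. Realize $\dot E-w$ below $a_w$ by $(a_{w,v})_{v\in D_w}$, where $D_w\in\G_\xi$ and $\min v>\max w$ for $v\in D_w$. The set of all these sums $w+v$ belongs to $\F_\xi+\G_\xi$. Choose one decomposition of each sum and assign $a_{w,v}$ to it. If the realizations used are calm, then so is the resulting one, by (P).
\end{proof}

\begin{definition}
A \emph{system} consists of a frame, a set of labels $\theta\cup\{\infty\}$ with $\theta<\omega_1$, and a tower $(\tau_{t,\xi})_\xi$ of ultrafilters for each shape $t$, such that $(\tau_{t,\xi})_t$ is forced to be coherent for each $\xi$.
\end{definition}

\begin{proposition}\label{complete}
Let $\F_t$ be towers on a frame. Suppose that it is forced at each level that $T_{|t|}\in\F_t$ and that, for all substitutions $e$ and segments $s$ of $t$,
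\begin{equation}\label{incl}
\F_{e(t)}\subset e(\F_t),\qquad \F_t\subset\F_s+\F_t,\qquad\F_t\subset\F_t+\F_s.
\end{equation}
Then the frame carries a system with $\tau_{t,\xi}\supset\F_{t,\xi}$ for all $t$ and $\xi$.
\end{proposition}

\begin{proof}
We define the names $\tau_{t,\eta}$ by recursion on $\eta$, applying Proposition~\ref{coherent} in $V[G_\eta]$.

Suppose first that $\eta$ is not of the form $\gamma+1$ with $\gamma\in\Gamma$. Let $K_t$ consist of the ultrafilters containing $\F_{t,\eta}$ and all $\tau_{t,\xi}$ with $\xi<\eta$. By the tower property and genericity, every member of $\F_{t,\eta}$ meets every member of $\tau_{t,\xi}$. Hence $K_t\ne\varnothing$. A sum or an image of extensions of ultrafilters of $V[G_\xi]$ extends their sum or image. Together with \eqref{incl}, this gives the other hypotheses of Proposition~\ref{coherent}.

Now let $\eta=\gamma+1$ with $\gamma\in\Gamma$. For a deep ultrafilter $u$ of $V[G_\gamma]$, call a set $E\in V[G_\eta]$ \emph{$u$-negligible} if, for some name $\dot E$ of $E$ and some $a\in G_\eta$, there is no calm realization of $\dot E$ below $a$ with domain in $u$. These sets form an ideal. Indeed, the conditions in a calm realization of $\dot E_0\cup\dot E_1$ can be strengthened to decide between the two sets, and one alternative occurs for $u$-most $w$. The ideal contains the complements of members of $u$.

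Call an ultrafilter \emph{$u$-admissible} if it contains no $u$-negligible set; it then extends $u$. Let $K_t$ be the closed set of $\tau_{t,\gamma}$-admissible ultrafilters containing $\F_{t,\eta}$. No member of $\F_{t,\eta}$ is $\tau_{t,\gamma}$-negligible, since $\F_t$ is a tower. So $K_t\ne\varnothing$.

If $a\in R_\gamma\cap A_\eta$ forces $\dot E$ into a $u$-admissible ultrafilter, then $\dot E$ has a calm realization below $a$ with domain in $u$: consider a generic filter containing $G_\gamma$ and $a$. Therefore the proof of Lemma~\ref{sum}, carried out below a condition forcing admissibility, shows that the sum of a $u$-admissible and a $u'$-admissible ultrafilter is $(u+u')$-admissible. Also, a calm realization of $e^{-1}(\dot E)$ with domain $D\subset T_{|t|}$ gives one of $\dot E$ with domain $e(D)$, by choosing preimages. Thus Proposition~\ref{coherent} applies, and the resulting ultrafilters have the required calm realizations.
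\end{proof}

\begin{lemma}\label{wait}
In a system, let $\gamma\in\Gamma$ and $a\in R_\gamma$. There is a finite set $c$ such that, for every $m$, some extension of $a$ in $R_\gamma$ forces $\dot C_\gamma\cap m=c\cap m$.
\end{lemma}

\begin{proof}
Take a calm realization $(a_w)$ of $B$ below $\pi_{\gamma+1}(a)$ with infinite domain. Let $c$ be a limit of decided values along a sequence with $\max w\to\infty$, and use the conditions $a\wedge a_w$.
\end{proof}

\section{The preparatory forcing}

In Sections 3--5 the ground model $V$ satisfies CH, and $\chi$ is a sufficiently large regular cardinal.

A \emph{condition} $p\in\mathbb P$ is a system together with a countable model $N^p\prec H(\chi)$ containing it. Its components carry the superscript $p$. We require that $A^p\subset\omega_2\times\omega_1$ and $A^p_\xi=A^p\cap((\xi+1)\times\omega_1)$; newly constructed elements are always renamed accordingly. We write $\tau^p_t$ for $\tau^p_{t,\xi}$ with $A^p_\xi=A^p$, and $\U^p$ for $\tau^p_t$ with $|t|=1$. Labels $\beta\ge\theta^p$ are allowed in $\tau^p_t$ and are read as $\infty$. This convention preserves coherence.

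A frame $A$ \emph{extends $p$} if $A^p$ is a subalgebra of $A$, the projections $\pi_\xi$ agree on $A^p$, the frame includes $\Gamma^p$ with the same names $\dot C_\gamma$, and each dense subset of $A^p$ belonging to $N^p$ is predense in $A$. We put $q\le p$ if
\begin{enumerate}
\item[(i)] the frame of $q$ extends $p$, and $\theta^q\ge\theta^p$;
\item[(ii)] every simple $A^p$-name $\dot E\in N^p$ belongs to $N^q$;
\item[(iii)] for such $\dot E$, every $a\in A^p$ forcing $\dot E\in\tau^p_t$ also forces $\dot E\in\tau^q_t$.
\end{enumerate}
This is a preorder. It depends only on the \emph{trace} of a condition, by which we mean the countable object consisting of the frame, the labels, the simple names in the model, and the relation ``$a\Vdash\dot E\in\tau_t$'' for these names. By CH, there are only $\omega_1$ traces of height at most a given $\gamma$.

The \emph{restriction} $p\rs\gamma$ is obtained by keeping $A^p_\gamma$, $\Gamma^p\cap\gamma$, the towers up to $\gamma$, the labels, and $N^p$. (Here $\gamma$ may be replaced by the least ordinal giving the same frame, and this ordinal lies in $N^p$.) We have $p\le p\rs\gamma$. If $q\le p$ and $p$ has height at most $\gamma$, then $q\rs\gamma\le p$.

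Let $G$ be generic for a frame extending $p$. Then $G\cap A^p$ is generic over $N^p$. Each $A^p_\xi$ belongs to $N^p$, so we can form the models $M^p_\xi=N^p[G\cap A^p_\xi]$, which we identify with their transitive collapses. Precompactness is a $\Pi^1_1$ property and hence absolute for them. In $M^p_\xi$ the $\tau^p_{t,\xi}$ form a coherent family. Let $\Y^p_{t,\xi}$ be the filter which $\tau^p_{t,\xi}$, as computed in $M^p_\xi$, generates in $V[G_\xi]$.

The filters $\Y^p_t$ satisfy \eqref{incl}. On the frame of $p$ itself they are towers, by elementarity. A system on a frame extending $p$, with $\theta\ge\theta^p$ and $\tau_{t,\xi}\supset\Y^p_{t,\xi}$, gives a condition $q\le p$. We always choose $N^q$ to contain $N^p$ and all the objects constructed along with the system.

\begin{lemma}\label{closed}
The forcing $\mathbb P$ is nonempty. Every decreasing sequence $(p_n)_{n\in\omega}$ has a lower bound with algebra $\bigcup_nA^{p_n}$.
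\end{lemma}

\begin{proof}
For the first assertion, apply Proposition~\ref{complete} to the trivial frame and the smallest deep filters containing the sets $T_n$.

For the second, take the unions of the frames and of the label sets. This frame extends each $p_n$. The filters $\F_{t,\xi}=\bigcup_n\Y^{p_n}_{t,\xi}$ satisfy \eqref{incl}. To check that they form towers, it suffices to consider $a\in A^{p_n}_\eta$ and $\dot E\in N^{p_n}$ with $a\Vdash\dot E\in\tau^{p_n}_{t,\eta}$, where $n$ is so large that $\xi\in\Gamma^{p_n}$ if $(\xi,\eta)$ is special. The required realization exists in $M^{p_n}_\xi$, and it remains a realization because projections are preserved. Apply Proposition~\ref{complete}.
\end{proof}

\begin{lemma}\label{top}
Let $p$ have height at most $\gamma$, and let $\dot E\in N^p$ name a subset of $B$. There is a $q\le p$ with $\gamma\in\Gamma^q$ such that $A^q$ forces some $\FU(F)\in\U^q$ to be contained in $E$ or disjoint from $E$.
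\end{lemma}

\begin{proof}
Passing to the complement where necessary, assume that $E\in\U^p$ is forced. The set $E^*=\{x\in E:E-x\in\U^p\}$ belongs to $\U^p$, and so does $E^*-x$ for each $x\in E^*$. At level $\gamma+1$, force with pairs $(F_0,\sigma)$, ordered by extension, where $\sigma\in2^{<\omega}$ and $F_0$ is a finite disjoint family with $\FU(F_0)\subset E^*$. This adds a disjoint family $F$ and a Cohen set $C_\gamma$.

Put $\F_{t,\xi}=\Y^p_{t,\xi}$ for $\xi\le\gamma$. For $\xi>\gamma$, let $\F_{t,\xi}$ be generated by $\Y^p_{t,\gamma}$ and $\FU(F)^{|t|}$. The inclusions \eqref{incl} are immediate, and the tower property needs to be checked only for $(\gamma,\gamma+1)$.

Fix $(F_0,\sigma)$ and $D\in\Y^p_{t,\gamma}$. Every nonempty sum of components maps $\tau^p_t$ to $\U^p$. Hence, for $\Y^p_{t,\gamma}$-most $w$, we have $w\in D$ and the components of $w$ can be added to $F_0$. Add them, and extend $\sigma$ by zeros up to $\max w$. This is a calm realization of $D\cap\FU(F)^{|t|}$. Apply Proposition~\ref{complete}.
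\end{proof}

For an interval partition $J$ and $w\in T_n$, let $\Ends_J(w)$ be the union of the intervals of $J$ which contain the minimum or the maximum of a component of $w$.

\begin{lemma}\label{ends}
Let $p\in\mathbb P$, and let $I$ be an interval partition. There are a $q\le p$ with the same frame, a label $\beta$, and an interval partition $J\in N^q$ coarser than $I$ such that the following is forced.
\begin{enumerate}
\item[\rm(i)] For $\tau^q_{(\beta)}$-most $(x,y)$, the numbers $\min x$ and $\min y$ lie in the same interval of $J$ and in different intervals of $I$, and so do $\max x$ and $\max y$.
\item[\rm(ii)] For every shape $t$, if $(x_w)_{w\in B^{|t|}}\in N^p[G]$ is a precompact family with $\tau^p_t$-limit $x$, then $x_w\subset x\cup\Ends_J(w)$ for $\tau^q_t$-most $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarging $N^p$, assume that $I\in N^p$. Add one label $\beta=\theta^p$. We omit the superscript $p$.

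Write $J_k=[m_k,m_{k+1})$. Given, in $M_\xi$, a sequence $\vec E=(E_m)$ of members of $\tau_{t,\xi}$ and a function $g\colon B^{|t|}\to\omega$, put
\[
S(\vec E,g)=\bigcup_k\{w\in E_{m_k}\setminus\{0\}: m_k\le\min w,\ \max w<m_{k+1},\ g(w)<m_{k+1}\}.
\]
These sets form a base of a filter $\Sh_{t,\xi}\supset\Y_{t,\xi}$, and $\Sh_{e(t)}\subset e(\Sh_t)$. At level $0$ there are only countably many triples $(t,\vec E,g)$. We can therefore choose the $m_k$ recursively, among the left endpoints of $I$, so that all $\Sh_{t,0}$ are proper.

We claim that each $\Sh_t$ is a tower. Let $a\in R_\xi\cap A_\eta$ force that names $(\dot E_m),\dot g\in N$ are as above at level $\eta$. Work in $M_\xi$. If $(\xi,\eta)$ is special, use Lemma~\ref{wait} to choose a finite $c$ and conditions $a^m\le a$ in $R_\xi\cap A_\eta$ forcing $\dot C_\xi\cap m=c\cap m$. Otherwise put $a^m=a$. Realize $\dot E_m$ below $a^m$ by $(a^m_w)_{w\in D_m}$ with $D_m\in\tau_{t,\xi}$. We may assume that $a^m_w$ decides $\dot g(w)$ and, in the special case, $\dot C_\xi\cap\max w$. Let $g'(w)$ bound the values of $\dot g(w)$ so decided for $m\le\min w$. To each $w\in S(\vec D,g')$ lying in $J_k$, assign $a^{m_k}_w$. This realizes $S((\dot E_m),\dot g)$. In the special case the decided values converge to $c$, so the realization is calm. The claim follows.

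For a shape $t$ in the enlarged set of labels, put
\[
\F_t=(\Sh_{t^1}+\Y_{t^1})+\dots+(\Sh_{t^l}+\Y_{t^l})+(\Y_{t^l}+\Sh_{t^l})+\dots+(\Y_{t^1}+\Sh_{t^1}).
\]
This is a tower by Lemma~\ref{sum}. By \eqref{absorb} in $M_\xi$,
\begin{itemize}
\item[$(*)$] any sum of filters $\Sh_{t^i}$ and $\Y_{t^i}$ in which the largest index is $j$ contains $\Y_{t^j}$.
\end{itemize}
In particular, $\F_t\supset\Y_t$. Let us check \eqref{incl}. In $\F_{t^j}+\F_t$, apply $(*)$ to the stretch running from the first $\Y_{t^j}$ of $\F_{t^j}$ to the first $\Y_{t^j}$ of $\F_t$. This gives $\F_t\subset\F_{t^j}+\F_t$, and the inclusion $\F_t\subset\F_t+\F_{t^j}$ is symmetric. By Lemma~\ref{segments}, $e(\F_t)$ contains the sum defining $\F_{e(t)}$ with some brackets repeated, and $(*)$ removes the repetitions. Let $q$ be given by Proposition~\ref{complete}.

To prove (i), note that $\F_{(\beta)}$ begins and ends with $\Sh_{(\beta)}$. This puts the two minima in one interval of $J$, and likewise the two maxima. On the other hand, $\F_{(\beta)}\supset\Y_{(\infty)}$, and $\tau_{(\infty)}=\U+\tau_{(\infty)}+\U$, where $\U$ occupies the first component. Since $I\in N$, the minima lie in different intervals of $I$ for $\Y_{(\infty)}$-most pairs, and so do the maxima.

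To prove (ii), let $\G_1,\dots,\G_{4l}$ be the summands of $\F_t$ at the top level. Let $u_1,\dots,u_{4l}$ be the corresponding ultrafilters $\tau_{t^j}$ of $N[G]$. In that model define
\[
\varphi_{4l}(w)=x_w,\qquad\varphi_{i-1}(w)=\lim_{v\to u_i}\varphi_i(w+v).
\]
These functions have precompact ranges, and $\varphi_0(0)=x$. Choose successively $v_1,\dots,v_{4l}$, with $v_i$ in a member of $\G_i$ depending on the earlier choices and with $\min v_i>\max v_{i-1}$. Put $s_i=v_1+\dots+v_i$.

Suppose that $\G_i$ is one of the $\Sh_{t^j}$. Using
\[
E_m=\{v:\varphi_i(s_{i-1}+v)\cap m=\varphi_{i-1}(s_{i-1})\cap m\},\qquad g(v)=\sup\varphi_i(s_{i-1}+v),
\]
we see that, for $\G_i$-most $v_i$, the set $\varphi_i(s_i)\setminus\varphi_{i-1}(s_{i-1})$ lies in the interval of $J$ containing $v_i$. This interval contains the minimum or the maximum of the component of $s_{4l}$ with index $|t^j|$.

Suppose that $\G_i$ is one of the $\Y_{t^j}$. By \eqref{absorb}, $u_i$ is absorbed both by the sum of the preceding ultrafilters and by the sum of the following ones. Hence $\varphi_{i-1}=\varphi_i$, and Lemma~\ref{stable} applies in $N[G]$. It shows that $\varphi_i(s_i)=\varphi_{i-1}(s_{i-1})$ for $(\G_1+\dots+\G_{i-1})$-most $s_{i-1}$ and $\G_i$-most $v_i$.

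Combining the $4l$ steps, we get $x_w\subset x\cup\Ends_J(w)$ for $\F_t$-most $w$.
\end{proof}

\section{Amalgamation}

Suppose that $p\in\mathbb P$ and $\gamma\in\Gamma^p$, and write $C=C_\gamma$. For a nondecreasing $h\in N^p\cap\omega^\omega$, we call $X\subset\omega$ \emph{$h$-small} if
\[
|X\cap m|\le h(|C\cap m|)\quad\text{for all }m.
\]
This is a closed condition on the pair $(C,X)$. A \emph{small name} is a simple name in $N^p$ which $A^p$ forces to be $h$-small for some such $h$. Small names are closed under finite unions.

\begin{proposition}\label{amalgam}
Let $p\in\mathbb P$ and $\gamma<\omega_2$, and let $r\le p\rs\gamma$ have height at most $\gamma$.
\begin{enumerate}
\item[\rm(a)] The conditions $p$ and $r$ have a common extension $q$.
\item[\rm(b)] Suppose that $\gamma\in\Gamma^p$ and that $A^r$ forces the following about $\dot Z\subset\omega$:
\begin{itemize}
\item[$(\star)$] for every $t$, if $(x_w)\in M^p_\gamma$ is a precompact family with $\tau^p_{t,\gamma}$-limit $x$, then $\{w:x_w\cap Z\subset x\}\in\Y^r_{t,\gamma}$.
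\end{itemize}
Then $q$ can be chosen so that $A^q$ forces $\dot X\cap\dot Z$ to be finite for every small name $\dot X$.
\end{enumerate}
\end{proposition}

\begin{proof}
The symbols $A$, $N$, $M_\xi$, $R_\xi$, $\tau$, and $\Vdash$ refer to $p$. Work in an $A^r$-extension of $V$, where $G_\gamma\subset A_\gamma$, $M_\gamma$, and $R_\gamma$ are already defined. We shall define a poset $Q$, contained in a countable set of $V$, with regular subposets $Q_\xi$ for $\xi>\gamma$. It will add an $N$-generic filter $G\subset A$ extending $G_\gamma$. The new frame is generated by $A^r_\xi$ for $\xi\le\gamma$ and by $A^r*\dot Q_\xi$ for $\xi>\gamma$, and $a\in A$ is identified with the Boolean value of ``$a\in G$.'' We use $\Gamma^r\cup\Gamma^p$ and the labels of $r$, and we put $\F_{t,\xi}=\Y^r_{t,\xi}$ for $\xi\le\gamma$.

For (a), take $Q=R_\gamma$, $Q_\xi=R_\gamma\cap A_\xi$, and $\F_{t,\xi}=\Y^p_{t,\xi}$ for $\xi>\gamma$. The quotient over a level $\xi\ge\gamma$ is $R_\xi$, so the frame extends $p$ and $r$. The realizations supplied by $p$ work for $\gamma\le\xi<\eta$, because $\Y^p_{t,\gamma}\subset\Y^r_{t,\gamma}$. Proposition~\ref{complete} gives $q$. We turn to (b).

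\smallskip
\emph{Step 1: the poset.}
For $a\in R_\xi$ and names $\dot X_i\in N$ of subsets of $\omega$, let $\Val_\xi(a;\dot X_1,\dots,\dot X_k)$ be the set of tuples $(x_1,\dots,x_k)\in M_\xi$ such that, for every $m$, some extension of $a$ in $R_\xi$ forces $\dot X_i\cap m=x_i\cap m$ for all $i$. By K\"onig's lemma this set is nonempty, and each of its members can be extended by a value for any further name. By Lemma~\ref{wait}, $\Val_\gamma(a;\dot C)$ contains a finite set. If $\dot X$ is small, $(c,x)\in\Val_\gamma(a;\dot C,\dot X)$, and $c$ is finite, then $x$ is finite.

Consider pairs $(a,\dot X)$ with $a\in R_\gamma$ and $\dot X$ small. Put $(a',\dot X')\le(a,\dot X)$ if $a'\le a$ and $a'\Vdash\dot X\subset\dot X'$. A \emph{witness} for $(a,\dot X)$ is a pair $(c,x)\in\Val_\gamma(a;\dot C,\dot X)$ with $c$ finite and $x\cap Z=\varnothing$. Let $Q$ consist of the pairs that have a witness, and let $Q_\xi$ consist of those in which $a\in A_\xi$ and $\dot X$ is an $A_\xi$-name. The set $Q$ is closed upward and contains all $(a,\varnothing)$ with $a\in R_\gamma$. Two conditions $(a,\dot X)$ and $(b,\dot Y)$ are compatible exactly when $(a\wedge b,\dot X\cup\dot Y)\in Q$.

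\smallskip
\emph{Step 2: the generic filter.}
Let $x$ be finite and disjoint from $Z$. Applying $(\star)$ to the family $w\mapsto x^{\min w}$, we obtain the following.
\begin{itemize}
\item[(1)] If $(x^m)\in M_\gamma$ is a sequence of finite sets with $x^m\cap m=x\cap m$, then $x^m\cap Z=\varnothing$ for some $m$.
\end{itemize}
Choosing finite members of $\Val_\gamma(a_m;\dot C,\dot X_m)$, we deduce:
\begin{itemize}
\item[(2)] If $(a_m,\dot X_m)_m\in M_\gamma$ is a sequence of pairs with $a_m\Vdash\dot X_m\cap m=x\cap m$, then one of these pairs belongs to $Q$.
\end{itemize}

Let $(a,\dot X)$ have a witness $(c,x)$, and let $D\in N$ be dense in $A$. Choose $a_m\le a$ in $D\cap R_\gamma$ forcing $\dot X\cap m=x\cap m$. By (2), some $(a_m,\dot X)$ lies in $Q$. Hence a generic $H\subset Q$ gives an $N$-generic filter $G=\{a:(a,\varnothing)\in H\}$, and $G$ extends $G_\gamma$. We claim that
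\begin{itemize}
\item[(3)] a pair $(a,\dot X)$ belongs to $H$ if and only if $a\in G$ and $\dot X[G]\cap Z=\varnothing$.
\end{itemize}
Necessity holds because no pair $(a',\dot X')$ in which $a'$ forces a point of $Z$ into $\dot X'$ has a witness. For sufficiency, consider any $(b,\dot Y)\in Q$ with $b\le a$ which forces, in $Q$, that $\dot X[G]\cap Z=\varnothing$. Extend its witness $(c,y)$ to $(c,y,x)\in\Val_\gamma(b;\dot C,\dot Y,\dot X)$. If $n\in x\cap Z$, then (2) gives $(b',\dot Y)\in Q$ with $b'\le b$ and $b'\Vdash n\in\dot X$, which is impossible. So $(b,\dot Y\cup\dot X)\in Q$, and (3) follows by genericity.

Any witness for $(a,\dot X)$ can be extended by a finite value of a given small name $\dot Y$. So $(a,\dot X\cup(\dot Y\setminus k))\in Q$ for large $k$. Therefore
\begin{itemize}
\item[(4)] $\dot Y[G]\cap Z$ is finite for every small name $\dot Y$.
\end{itemize}
This gives an analogue of (1) for $\xi>\gamma$.
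\begin{itemize}
\item[(5)] If $x\cap Z=\varnothing$ and $(x^m)\in M_\xi$ is a sequence of $h$-small sets with $x^m\cap m=x\cap m$, then $x^m\cap Z=\varnothing$ for some $m$.
\end{itemize}
Indeed, $\bigcup_{m\in C}(x^m\setminus m)$ is small for the function $n\mapsto nh(n)$. By (4) it has finite intersection with $Z$, so any sufficiently large $m\in C$ will do.

\smallskip
\emph{Step 3: the quotients.}
Let $\xi>\gamma$. Call $(b,\dot Y)\in Q_\xi$ a \emph{shadow} of a pair $(a,\dot X)$ if $b\le\pi_\xi(a)$ and $b\Vdash\dot Y\in\Val_\xi(a;\dot X)$.

A pair with a shadow belongs to $Q$, and the shadow is a reduction of it to $Q_\xi$. To see this, let $(b',\dot Y')\le(b,\dot Y)$ in $Q_\xi$ have a witness $(c,y')$. Extend this witness to $(c,y',y)\in\Val_\gamma(b';\dot C,\dot Y',\dot Y)$; then $y\subset y'$. Given $m$, take $b''\le b'$ in $R_\gamma\cap A_\xi$ forcing these three values below $m$. By the definition of a shadow, the projections $\pi_\xi(a')$ of the conditions $a'\le a$ forcing $\dot X\cap m=y\cap m$ are predense below $b''$. Since $G_\gamma$ is $N$-generic, $a'\wedge b''\in R_\gamma$ for one of them. Thus $(c,y')$ is a witness for $(a\wedge b',\dot X\cup\dot Y')$.

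Every $(a,\dot X)\in Q$ has a shadow. Indeed, let $(c,x)$ be a witness, and choose $a_m\le a$ in $R_\gamma$ forcing $\dot X\cap m=x\cap m$. Let $\dot Y_m\in N$ be an $A_\xi$-name which belongs to $\Val_\xi(a_m;\dot X)$ if $\pi_\xi(a_m)\in G_\xi$ and is empty otherwise. It is small, because $\dot C$ is an $A_\xi$-name. These choices can be made in $M_\gamma$. By (2), some $(\pi_\xi(a_m),\dot Y_m)$ belongs to $Q_\xi$, and it is a shadow.

Hence $Q_\xi$ is regular in $Q$. Moreover,
\begin{itemize}
\item[(6)] $(a,\dot X)$ lies in the quotient of $Q$ by $H\cap Q_\xi$ if and only if $a\in R_\xi$ and some $x\in\Val_\xi(a;\dot X)$ is disjoint from $Z$.
\end{itemize}
Given such an $x$, choose a small $A_\xi$-name $\dot Y$ for it and $b\in G_\xi$ below $\pi_\xi(a)$ forcing $\dot Y\in\Val_\xi(a;\dot X)$. By (3), $(b,\dot Y)$ is a shadow lying in $H$. Conversely, if $(b,\dot Y)\in Q_\xi$ is compatible with $(a,\dot X)$, then any shadow of $(a\wedge b,\dot X\cup\dot Y)$ extends $(b,\dot Y)$. So if $(a,\dot X)$ lies in the quotient, then $H$ contains a shadow of one of its extensions. The value of the name in that shadow misses $Z$ and contains a member of $\Val_\xi(a;\dot X)$. This proves (6).

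Taking $\dot X=\varnothing$ in (6), we see that the projections of $A$ to levels above $\gamma$ are preserved. The projection $\pi_\gamma$ is preserved by the definition of $Q$, and the lower ones are preserved because $r\le p\rs\gamma$. So the new frame extends $p$ and $r$.

\smallskip
\emph{Step 4: the towers.}
For $\xi>\gamma$, let $\F_{t,\xi}$ be generated by $\Y^p_{t,\xi}$ and the sets $\{w:x_w\cap Z\subset x\}$, where $(x_w)\in M_\xi$ is a family of sets that are $h$-small for a common $h$, and $x$ is its $\tau_{t,\xi}$-limit.

These filters satisfy \eqref{incl}. For substitutions, use the family $(x_{e(w)})$. For $\F_t\subset\F_s+\F_t$, put $x'_w=\lim_{v\to\tau_{t,\xi}}x_{w+v}$. The sets $x'_w$ are $h$-small and have $\tau_{s,\xi}$-limit $x$. So $x'_w\cap Z\subset x$ for $\F_s$-most $w$, and $x_{w+v}\cap Z\subset x'_w$ for $\F_t$-most $v$. The remaining inclusion is proved in the same way.

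It remains to verify the tower property for $\gamma\le\xi<\eta$, where we may assume that $\eta=\gamma+1$ if $\xi=\gamma$. Replacing $x_w$ with $x_w\setminus x$ and taking unions, we see that $\F_{t,\eta}$ has a base consisting of sets
\begin{equation}\label{basic}
\{w\in E:y_w\cap Z=\varnothing\},
\end{equation}
where, in $M_\eta$, we have $E\in\tau_{t,\eta}$ and $(y_w)$ is a family of $h$-small sets with limit $\varnothing$. Fix $A_\eta$-names in $N$ for these objects, with all $\dot y_w$ forced to be $h$-small. Let $(a,\dot X)\in Q_\eta$ lie in the quotient over level $\xi$, and let $a$ force the stated properties.

By (6), or by the definition of $Q$ when $\xi=\gamma$, there is an $x\in\Val_\xi(a;\dot X)$ disjoint from $Z$, which is finite if $\xi=\gamma$. Work in $M_\xi$. For each $m$, choose $a^m\le a$ in $R_\xi\cap A_\eta$ forcing $\dot X\cap m=x\cap m$. Using the system of $p$, choose a realization $(a^m_w)_{w\in D_m}$ of
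\[
\{w\in\dot E:\dot y_w\cap m=\varnothing\}
\]
below $a^m$, with $D_m\in\tau_{t,\xi}$, which is calm if $(\xi,\eta)$ is special. Choose
\[
x^m_w\in\Val_\xi(a^m_w;\dot X\cup\dot y_w)\quad\text{for }w\in D_m,
\]
and put $x^m_w=\varnothing$ for other $w$.

If $\xi>\gamma$, all these sets are small for one function. If $\xi=\gamma$, choose $x^m_w$ together with a finite value $c^m_w$ of $\dot C$. For fixed $m$, the family $(c^m_w)_w$ is precompact by calmness and (P). Since smallness is a closed condition on pairs, $(x^m_w)_w$ is precompact as well.

Let $x^m$ be the $\tau_{t,\xi}$-limit of $(x^m_w)_w$. Then $x^m\cap m=x\cap m$. Now leave $M_\xi$. By (1) or (5), there is an $m$ with $x^m\cap Z=\varnothing$. By $(\star)$ or by the definition of $\F_{t,\xi}$,
\[
D=\{w\in D_m:x^m_w\cap Z=\varnothing\}\in\F_{t,\xi}.
\]
For $w\in D$, the pair $(a^m_w,\dot X\cup\dot y_w)$ lies in the quotient, by the definition of $Q$ or by (6). It extends $(a,\dot X)$ and, by (3), forces $w$ into the set \eqref{basic}. This realization is calm whenever $(a^m_w)_w$ is.

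Proposition~\ref{complete} now gives $q\le p,r$, and (4) is the required conclusion.
\end{proof}

\begin{corollary}\label{cc}
The forcing $\mathbb P$ satisfies the $\omega_2$-chain condition.
\end{corollary}

\begin{proof}
Let $p_\alpha\in\mathbb P$ for $\alpha<\omega_2$. If $\alpha$ has cofinality $\omega_1$, then the trace of $p_\alpha\rs\xi$ is constant on some interval $\gamma_\alpha\le\xi<\alpha$. By Fodor's lemma and CH, there are $\omega_2$ many $\alpha$ with the same $\gamma_\alpha=\gamma$ and the same trace of $p_\alpha\rs\gamma$. Take such an $\alpha$, a bound $\delta\ge\gamma$ on the height of $p_\alpha$, and another such index $\alpha'>\delta$. Then $p_\alpha\le p_{\alpha'}\rs\delta$, and Proposition~\ref{amalgam}\,(a) applies.
\end{proof}

\section{A union ultrafilter without $Q$-points}

\begin{theorem}\label{main}
Every model of\/ {\rm ZFC + CH} has a forcing extension with a union ultrafilter $\U$ in which
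\begin{enumerate}
\item[\rm(i)] for every rapid ultrafilter $\W$, there is a ground model interval partition $J$ such that $\iota_J(\W)$ equals $\iota_J(\min\U)$ or $\iota_J(\max\U)$;
\item[\rm(ii)] there are no $Q$-points.
\end{enumerate}
\end{theorem}

\begin{proof}
Force with the pairs $(p,a)$, where $p\in\mathbb P$ and $0\ne a\in A^p$, putting $(q,b)\le(p,a)$ if $q\le p$ and $b\le a$. Let $K$ and $G$ be the sets of first and second coordinates in the generic filter. For $p\in K$, the filter $G\cap A^p$ is generic over $N^p$.

Say that $p$ \emph{captures} a name $\dot X$ for a subset of $V_\omega$ if $(p,1)$ forces $\dot X$ to be the value under $G$ of a fixed simple $A^p$-name in $N^p$. Such conditions are dense in $\mathbb P$. Indeed, construct a decreasing sequence $(p_n)$ so that, for every $x\in V_\omega$ and every nonzero $a\in\bigcup_nA^{p_n}$, some $(p_n,b)$ with $b\le a$ decides ``$x\in\dot X$.'' Take the lower bound from Lemma~\ref{closed}, and enlarge its model to contain the list of these decisions. For each $x$, the elements $b$ used form a dense set belonging to the model, so $G$ meets it.

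Consequently, $\tau_t=\bigcup_{p\in K}\tau^p_t$, with $\tau^p_t$ computed in $N^p[G\cap A^p]$, is an ultrafilter in the extension. The family $(\tau_t)$ is invariant. By Lemma~\ref{top}, its member $\U$ of width $1$ is a union ultrafilter.

Suppose that $(p_0,a_0)$ forces $\dot\W$ to be a counterexample to (i). For each interval partition $J\in V$, choose a name $\dot Z_J$ such that $(p_0,a_0)$ forces $\dot Z_J\in\dot\W$ and every condition forces
\begin{equation}\label{ZJ}
Z_J\text{ is a union of intervals of }J,\qquad\{x:\min x\notin Z_J,\ \max x\notin Z_J\}\in\U.
\end{equation}
(Let $Z_J$ be empty if $(p_0,a_0)$ is not in the generic filter.) Choose a maximal antichain $D_J\subset\mathbb P$ of conditions capturing $\dot Z_J$. By CH and Corollary~\ref{cc}, some $\gamma<\omega_2$ bounds the heights of $p_0$ and of all members of all $D_J$. By Lemma~\ref{top}, there is a $p_1\le p_0$ with $\gamma\in\Gamma^{p_1}$.

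Since $\dot\W$ is forced to be rapid, there is a name $\dot X$ such that $(p_1,a_0)$ forces $\dot X\in\dot\W$ and $(p_1,1)$ forces $|\dot X\cap m|\le|\dot C_\gamma\cap m|$ for all $m$. Let $p\le p_1$ capture $\dot X$. The corresponding simple name is small.

Apply Lemma~\ref{ends} to $p\rs\gamma$ and any $I$, obtaining a condition $p'$ and a partition $J$. Take a common extension of $p'$ and a member of $D_J$, and let $r$ be its restriction to $\gamma$. Then $r\le p'\le p\rs\gamma$, and $r$ captures $\dot Z_J$ by some $\dot Z\in N^r$. The algebra $A^r$ forces \eqref{ZJ} for $\dot Z$ and $\U^r$: if $a\in A^r$ forced the contrary, then $(r,a)$ would force \eqref{ZJ} to fail.

Each coordinate projection maps $\tau^r_t$ to $\U^r$. Hence $Z\cap\Ends_J(w)=\varnothing$ for $\Y^r_{t,\gamma}$-most $w$. Together with Lemma~\ref{ends}\,(ii), this gives $(\star)$. Let $q\le p,r$ be given by Proposition~\ref{amalgam}\,(b). Then $(q,a_0)$ forces that the members $\dot X$ and $\dot Z_J$ of $\dot\W$ have finite intersection. This contradiction proves (i).

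For (ii), suppose that $\W$ is a $Q$-point. By (i), there is an interval partition $I\in V$ for which $\iota_I(\min\U)$ or $\iota_I(\max\U)$ is a $Q$-point. The two cases are symmetric, so consider the first. By genericity, there are $\beta$ and $J$ such that $\tau_{(\beta)}$ satisfies Lemma~\ref{ends}\,(i) for this $I$. The partition $J$ divides the indices of the intervals of $I$ into finite intervals. Let $S\in\iota_I(\min\U)$ meet each of them at most once. Both projections of $\tau_{(\beta)}$ equal $\U$. So, for $\tau_{(\beta)}$-most $(x,y)$, the numbers $\iota_I(\min x)$ and $\iota_I(\min y)$ are distinct elements of $S$ in the same interval, a contradiction.
\end{proof}

\section{A group with nonrapid neighborhood filter}

The following construction is a variant of that of Sirota and Louveau~\cite{Sirota,Louveau}, with the generators replaced by large finite subgroups.

\begin{theorem}\label{nonrapid}
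Under {\rm CH}, there is a countable nondiscrete extremally disconnected Boolean group whose filter of neighborhoods of zero is not rapid.
\end{theorem}

\begin{proof}
Put $d(n,0)=n+1$. By the Graham--Rothschild theorem, choose $d(n,k+1)>d(n,k)$ so that every $2$-colored Boolean group of dimension $d(n,k+1)$ has a subgroup of dimension $d(n,k)$ whose nonzero elements have one color. Let $L=\bigoplus_nL_n$, where $L_n$ is Boolean of dimension $d(n,n)$.

A \emph{block set} with support $S\in[\omega]^\omega$ is a set $\bigcup_{n\in S}(H_n\setminus\{0\})$, where $H_n$ is a subgroup of $L_n$ of dimension at least $d(n,k_n)$ and $k_n\to\infty$. Every $2$-colored block set contains a monochromatic block set, and the support of a block set can be thinned arbitrarily. A countable $\subset^*$-decreasing sequence of block sets has a $\subset^*$-lower bound, obtained by taking one sufficiently late block from each term.

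By CH, there is therefore a $\subset^*$-decreasing sequence $(P_\alpha)_{\alpha<\omega_1}$ of block sets with two properties. Together with the cofinite sets, it generates an ultrafilter $\mathscr V$. For every $f\in\omega^\omega$, some $P_\alpha$ has \emph{$f$-sparse} support, meaning that $n'>f(n)$ for any $n<n'$ in the support. The subgroups generated by the tails of the $P_\alpha$ form a base at zero of a nondiscrete Hausdorff group topology.

Each neighborhood of zero has more than $n$ points in $L_n$ for infinitely many $n$. A rapid filter would have a member with at most $n$ points in $L_n$ for all large $n$. So the neighborhood filter is not rapid.

We claim that $O\subset L$ is open if and only if $O-x\in\mathscr V$ for all $x\in O$. Necessity is clear. For sufficiency, after a translation it is enough to assume $0\in O$ and find a neighborhood of zero in $O$. Take $\alpha$ with $P_\alpha\subset^*O-x$ for all $x\in O$. Choose $f$ so that $x+(P_\alpha\cap L_{n'})\subset O$ whenever $x\in O\cap\bigoplus_{i\le n}L_i$ and $n'>f(n)$. A tail of some $P_\beta$ lies in $P_\alpha\cap O$ and has $f$-sparse support. By induction on the number of nonzero coordinates, the subgroup it generates lies in $O$.

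Now let $O$ be open and $x\in\overline O$. Suppose that $\overline O-x\notin\mathscr V$. Then $x\notin O$, and by the claim $(L\setminus\overline O)\cup\{x\}$ is an open neighborhood of $x$ missing $O$, which is impossible. Applying the claim again, we see that $\overline O$ is open.
\end{proof}

\section{Answers and questions}

A nondiscrete topological group is \emph{maximal} if every strictly finer topology on it has an isolated point.

\begin{corollary}\label{answer}
If\/ {\rm ZFC} is consistent, then it is consistent that there is a countable maximal extremally disconnected group and there are no $Q$-points, and hence no selective ultrafilters.
\end{corollary}

\begin{proof}
Take $\U$ from Theorem~\ref{main}. The subgroups $\FU(F)\cup\{0\}$ with $\FU(F)\in\U$ form a base at zero of a Hausdorff group topology on $B$, and the punctured neighborhoods of zero generate $\U$. Thus exactly one free ultrafilter converges to each point, so the topology is maximal. For the same reason, no point is a limit point of two disjoint sets. Hence disjoint open sets have disjoint closures.
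\end{proof}

This gives negative answers to parts (a) and (c) of Problems~4.8 and~4.9 in~\cite{RS}. Maximal groups are irresolvable, so it also answers all versions of Problem~4.5 there, which asks whether a countable maximal, irresolvable, or $\omega$-irresolvable group yields a selective ultrafilter. Theorem~\ref{nonrapid} shows that a positive answer to Problem~4.7, on the rapidity of the neighborhood filter, is not provable in ZFC.

By~\cite{RS}, our model contains a rapid ultrafilter, so it is in particular a model of the kind asked for in~\cite{HvM}, with a rapid ultrafilter and no $Q$-point. By~\cite{BH} it also contains $P$-points. It therefore has no bearing on the $P$-point parts of the problems in~\cite{RS}, and we do not address the uncountable case of Arhangel'skii's problem.

Selective ultrafilters are thus sufficient, but not necessary, for the existence of countable nondiscrete extremally disconnected groups. We do not know whether the following weaker assumption is sufficient.

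\begin{problem}
Does the existence of a rapid $P$-point imply that of a countable nondiscrete extremally disconnected group?
\end{problem}

In the proof of Theorem~\ref{nonrapid}, the supports of the block sets generate a selective ultrafilter. This raises the question of whether our two results can be combined.

\begin{problem}
Can a countable nondiscrete extremally disconnected group with nonrapid neighborhood filter exist in a model without $Q$-points?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Arh} A.~Arhangel'skii, \emph{Groupes topologiques extr\'emalement discontinus}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{265} (1967), A822--A825.

\bibitem{Blass} A.~Blass, \emph{Ultrafilters related to Hindman's finite-unions theorem and its extensions}, Logic and Combinatorics, Contemp. Math., vol.~65, Amer. Math. Soc., 1987, pp.~89--124.

\bibitem{BH} A.~Blass and N.~Hindman, \emph{On strongly summable ultrafilters and union ultrafilters}, Trans. Amer. Math. Soc. \textbf{304} (1987), 83--99.

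\bibitem{BS} A.~Blass and S.~Shelah, \emph{Ultrafilters with small generating sets}, Israel J. Math. \textbf{65} (1989), 259--271.

\bibitem{CHS} T.~J. Carlson, N.~Hindman, and D.~Strauss, \emph{An infinitary extension of the Graham--Rothschild parameter sets theorem}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3239--3262.

\bibitem{GKSW} M.~Goldstern, J.~Kellner, S.~Shelah, and W.~Wohofsky, \emph{Borel conjecture and dual Borel conjecture}, Trans. Amer. Math. Soc. \textbf{366} (2014), 245--307.

\bibitem{GR} R.~L. Graham and B.~L. Rothschild, \emph{Ramsey's theorem for $n$-parameter sets}, Trans. Amer. Math. Soc. \textbf{159} (1971), 257--292.

\bibitem{HvM} K.~P. Hart and J.~van Mill, \emph{Problems on $\beta\mathbb N$}, arXiv:2205.11204.

\bibitem{HS} N.~Hindman and D.~Strauss, \emph{Algebra in the Stone--\v Cech Compactification}, 2nd ed., De Gruyter, Berlin, 2012.

\bibitem{HO} S.~Horvath and T.~\"Ozalp, \emph{On the number of $Q$-points}, arXiv:2608.08223.

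\bibitem{KPT} A.~S. Kechris, V.~G. Pestov, and S.~Todorcevic, \emph{Fra\"\i ss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. \textbf{15} (2005), 106--189.

\bibitem{Louveau} A.~Louveau, \emph{Sur un article de S. Sirota}, Bull. Sci. Math. (2) \textbf{96} (1972), 3--7.

\bibitem{Malykhin} V.~I. Malykhin, \emph{Extremally disconnected groups and groups close to them}, Dokl. Akad. Nauk SSSR \textbf{220} (1975), 27--30.

\bibitem{Miller} A.~W. Miller, \emph{There are no $Q$-points in Laver's model for the Borel conjecture}, Proc. Amer. Math. Soc. \textbf{78} (1980), 103--106.

\bibitem{RaSt} D.~Raghavan and J.~Stepr\=ans, \emph{Stable ordered-union versus selective ultrafilters}, arXiv:2302.05539.

\bibitem{RS} E.~Reznichenko and O.~Sipacheva, \emph{Discrete subsets in topological groups and countable extremally disconnected groups}, arXiv:1608.03546.

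\bibitem{Sirota} S.~M. Sirota, \emph{The product of topological groups and extremal disconnectedness}, Mat. Sb. \textbf{79} (1969), 179--192.

\end{thebibliography}

\end{document}
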